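\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Three bounds for anagram-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is \emph{anagram-free} if there is no path on which the colors of
the second half are a permutation of the colors of the first half. Kam\v{c}ev, \L{}uczak, and
Sudakov asked how many colors such a coloring can require in cubic graphs, in planar graphs, and
in trees. We answer these three questions.

First, we construct $n$-vertex cubic graphs that require $\Omega(n)$ colors, as they expected.

Second, we construct $n$-vertex planar graphs that require $\Omega(\sqrt{n}/\log n)$ colors.
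Only logarithmic lower bounds were known, and the new bound is within a logarithmic factor of
the upper bound given by separators.

Third, we prove that $O(\log n/\log\log n)$ colors suffice for every $n$-vertex tree. Hence no
family of trees requires $\Omega(\log n)$ colors.
\end{abstract}

\section{Introduction}

A sequence $s_1,\dots,s_{2\ell}$ with $\ell\geq 1$ is an \emph{anagram} if
$s_{\ell+1},\dots,s_{2\ell}$ is a permutation of $s_1,\dots,s_\ell$. A vertex coloring of a
graph $G$ is \emph{anagram-free} if there is no path in $G$ whose sequence of colors is an
anagram. We write $\phi(G)$ for the least number of colors in such a coloring.

Answering a question of Erd\H{o}s, Ker\"anen~\cite{Keranen} proved that $\phi\leq 4$ for all
paths. Alon, Grytczuk, Ha\l{}uszczak, and Riordan~\cite{AGHR} proposed to study other graphs,
by analogy with nonrepetitive colorings. The two notions turned out to be very different.
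Nonrepetitive colorings need only boundedly many colors on graphs of bounded degree and on
planar graphs (see the survey~\cite{Wood}), whereas $\phi$ is unbounded already on
trees~\cite{KLS,WW}.

The basic upper bound comes from centered colorings. If every connected subgraph has a color
that occurs on it exactly once, then no path is an anagram, so $\phi(G)$ is at most the
treedepth of $G$. On $n$ vertices this gives $O(n)$ for cubic graphs, $O(\sqrt n)$ for planar
graphs, and $O(\log n)$ for trees. Kam\v{c}ev, \L{}uczak, and Sudakov~\cite{KLS} concluded their
paper with an open problem about each of these three classes.

Our lower bounds bear some resemblance to the arguments of Dubois, Joret, Perarnau, Pilipczuk, and
Pitois~\cite{DJPPP} for $p$-centered colorings. In graphs of bounded degree, these authors pair
up vertices of equal color. They then find a path that visits one vertex from each of $p$ pairs
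and afterwards visits the partners in a permuted order. Such a path is an anagram, and their
bound profits from the freedom to choose the order. For graphs of polynomial expansion, they
inflate a construction until the pigeonhole principle yields two parallel parts with the same
colors. In our constructions, each vertex of a host graph is inflated to a gadget, in such a
way that any connected set of gadgets can be traversed by one cycle. The order of colors then
plays no role, and it is enough to find two adjacent connected sets that carry the same multiset
of colors. Pairing and pigeonhole arguments were also used earlier in~\cite{KLS}.

\paragraph{Linear lower bound for cubic graphs.}
It is shown in~\cite{KLS} that, for large $d$, a random $d$-regular graph on $n$ vertices needs
$(1-O(\log d/d))n$ colors with high probability. For small degrees the same paper gives
$4$-regular graphs that need $\Omega(\sqrt n/\log n)$ colors, and its authors state their belief
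that there are cubic graphs for which the growth is linear. To our knowledge, no polynomial
lower bound was known for maximum degree~$3$. We confirm their belief in
Section~\ref{sec:cubic}.

\begin{theorem}\label{thm:cubic}
There is a constant $c>0$ such that for every even $n\geq 4$ some cubic graph $G$ on $n$
vertices satisfies $\phi(G)\geq cn$.
\end{theorem}

The $4$-regular example of~\cite{KLS} consists of pairwise linked cycles, and the pigeonhole
principle is applied to all sets of these cycles. We link the cycles sparsely and apply it only
to the words of an error-correcting code whose nonzero words have connected supports. (Codes
with a different connectivity requirement, on edge sets, were studied by Alon~\cite{Alon}.)

\paragraph{Polynomial lower bound for planar graphs.}
Planar graphs that need $\Omega(\log n)$ colors were given in~\cite{KLS}, and Carmi,
Dujmovi\'c, and Morin~\cite{CDM} found such graphs of pathwidth~$3$. Bazarghani, Carmi,
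Dujmovi\'c, and Morin~\cite{BCDM} proved that $\phi$ is unbounded even on grids with two rows.
The second problem of~\cite{KLS} asks whether planar graphs can need $n^{\varepsilon}$ colors
for some $\varepsilon>0$. Section~\ref{sec:planar} shows that every $\varepsilon<1/2$ works.

\begin{theorem}\label{thm:planar}
There is a constant $c>0$ such that for every $n\geq 2$ some planar graph $G$ on $n$ vertices,
of maximum degree at most $24$, satisfies $\phi(G)\geq c\sqrt n/\log n$.
\end{theorem}

The exponent $1/2$ is optimal, but we do not know whether the logarithm can be removed. One step
of the proof discards rows and columns of a grid. It is a weighted form of a step used by Bose,
Dujmovi\'c, Houdrouge, Javarsineh, and Morin~\cite{BDHJM} for linear colorings.

\paragraph{Sublogarithmic upper bound for trees.}
The complete binary tree on $n$ vertices needs $\Omega(\sqrt{\log n/\log\log n})$ colors, and
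the corresponding problem for edge colorings has answer $\Theta(\log n)$~\cite{KLS}. The third
problem asks whether some family of trees needs $\Omega(\log n)$ colors on the vertices as well.
Here the answer is negative, as we prove in Section~\ref{sec:trees}.

\begin{theorem}\label{thm:trees}
Every tree $T$ on $n\geq 4$ vertices satisfies $\phi(T)=O(\log n/\log\log n)$.
\end{theorem}

Like Wilson and Wood~\cite{WW}, who bounded $\phi$ on trees in terms of pathwidth, we color
long paths with Ker\"anen's word. To reuse colors we record information along the tree, in the
manner of the write-once memories of Rivest and Shamir~\cite{RS}. The exact order of growth for
trees remains open.

\section{Cubic graphs}\label{sec:cubic}

Given a coloring and a set $U$ of vertices, let $w_c(U)$ be the number of vertices of color $c$
in $U$. The vector $w(U)=(w_c(U))_c$ is the \emph{profile} of $U$. Both lower bounds use the
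following two observations.

\begin{lemma}\label{lem:twins}
If two vertex-disjoint cycles have the same profile and are joined by an edge, then the coloring
is not anagram-free.
\end{lemma}
\begin{proof}
Let $ab$ be the joining edge. Go through all vertices of the first cycle, ending at $a$, and
then through all vertices of the second, starting at $b$. The two halves of this path have the
same profile.
\end{proof}

\begin{lemma}\label{lem:splice}
Let $F$ be a tree and let $(C_v)_{v\in V(F)}$ be vertex-disjoint cycles in a graph $G$. Suppose
that for each $uv\in E(F)$ we have selected edges $xy\in E(C_u)$ and $x'y'\in E(C_v)$ with
$xx',yy'\in E(G)$, and that no edge is selected twice. Then $G$ has a cycle with vertex set
$\bigcup_v V(C_v)$.
\end{lemma}
\begin{proof}
Take the edges of $F$ one at a time, and replace $xy,x'y'$ by $xx',yy'$. As $F$ is a tree, each
replacement merges two different cycles into one. It does not remove any other selected edge.
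\end{proof}

The host graph for Theorem~\ref{thm:cubic} comes from the next lemma. The \emph{support} of
$x\in\mathbb{F}_2^m$ is the set $\{i: x_i=1\}$.

\begin{lemma}\label{lem:code}
There is a constant $D$ with the following property. For every sufficiently large multiple $m$
of $6$, there are a graph $H$ on $\{1,\dots,m\}$ with all degrees between $1$ and $D$, and a
subspace $\mathcal{C}\subseteq\mathbb{F}_2^m$ of dimension at least $m/2$, such that the support
of every nonzero vector of $\mathcal{C}$ induces a connected subgraph of $H$.
\end{lemma}

We first deduce Theorem~\ref{thm:cubic}. Let $H'$ be the graph on $V(H)\times\mathbb{F}_2$ in
which distinct vertices $(i,a)$ and $(j,b)$ are adjacent if $i=j$ or $ij\in E(H)$. Its degrees
lie between $3$ and $2D+1$. Replace each vertex $v$ of $H'$ by a cycle $C_v$ of length
$2\deg(v)$. Choose a perfect matching of $C_v$ and assign its edges bijectively to the edges of
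$H'$ at $v$. For each $uv\in E(H')$, if $xy\in E(C_u)$ and $x'y'\in E(C_v)$ are the edges
assigned to $uv$, add the edges $xx'$ and $yy'$. The resulting graph $G$ is cubic and has
$N\leq\gamma m$ vertices, where $\gamma=4(2D+1)$.

Fix $\varepsilon\in(0,1)$ so small that $(e(\gamma+1)/\varepsilon)^{\varepsilon}<\sqrt2$, and
consider any coloring of $G$ with $K\leq\varepsilon m$ colors. For $x\in\mathcal{C}$ put
\[
U_x=\bigcup_{i=1}^m V(C_{(i,x_i)}).
\]
A profile consists of $K$ nonnegative integers with sum at most $N$. The function
$K\mapsto(ea/K)^K$ increases on $(0,a]$, so the number of profiles is at most
\[
\binom{N+K}{K}\leq\Big(\frac{e(\gamma+1)m}{K}\Big)^{K}
\leq\Big(\frac{e(\gamma+1)}{\varepsilon}\Big)^{\varepsilon m}<2^{m/2}\leq|\mathcal{C}|.
\]
Hence $w(U_x)=w(U_y)$ for two distinct vectors $x,y\in\mathcal{C}$.

Let $S$ be the support of $x+y$, and let
\[
A=\{(i,x_i): i\in S\},\qquad B=\{(i,y_i): i\in S\}.
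\]
These sets are disjoint. Both induce connected subgraphs of $H'$, because $x+y$ is a nonzero
vector of $\mathcal{C}$. They are adjacent, because $(i,0)$ is adjacent to $(i,1)$. By
Lemma~\ref{lem:splice}, applied to spanning trees of $H'[A]$ and $H'[B]$, there are cycles in $G$
with vertex sets
\[
\bigcup_{v\in A}V(C_v)=U_x\setminus U_y
\qquad\text{and}\qquad
\bigcup_{v\in B}V(C_v)=U_y\setminus U_x .
\]
They have the same profile and are joined by an edge, so Lemma~\ref{lem:twins} gives an anagram.
Thus $\phi(G)>\varepsilon m$.

For large even $n$, take the largest multiple $m$ of $6$ with $\gamma m\leq n-4$, and add to $G$
a disjoint cubic graph on $n-N$ vertices. This is possible because $n-N$ is even and at least
$4$. Small values of $n$ are covered by decreasing $c$. So Theorem~\ref{thm:cubic} follows from
Lemma~\ref{lem:code}.

For the proof of the lemma we use the existence of good low-density parity-check codes.

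\begin{theorem}[Gallager~{\cite[Chapter~2]{Gallager}}]\label{thm:gallager}
There is a constant $\delta>0$ such that for every sufficiently large multiple $m$ of $6$ there
is an $(m/2)\times m$ matrix over $\mathbb{F}_2$, with three ones in each column and six ones in
each row, such that every nonzero vector in its kernel has at least $\delta m$ ones.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $\mathcal{C}$ be the kernel of the matrix from Theorem~\ref{thm:gallager}. Its dimension is
at least $m/2$. Let $H_1$ be the graph on the columns in which two columns are adjacent if some
row has a one in both. Its degrees lie between $5$ and $15$.

Next, take $t=\lceil 2/\delta^2\rceil$ independent uniformly random permutations of
$\{1,\dots,m\}$. Let $H_2$ have an edge between $i$ and $\sigma(i)$ for each of these
permutations $\sigma$ and each $i\neq\sigma(i)$. Its maximum degree is at most $2t$. Fix disjoint
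sets $S,S'$, each of size at least $\delta m$. A random permutation maps no element of $S$ into
$S'$ with probability at most $(1-\delta)^{\delta m}\leq e^{-\delta^2m}$. Hence $H_2$ has no edge
between $S$ and $S'$ with probability at most $e^{-2m}$. There are at most $3^m<e^{2m}$ pairs
$(S,S')$, so we can fix $H_2$ with an edge between the two sets of every such pair.

Let $H=H_1\cup H_2$ and $D=15+2t$. Take a nonzero $x\in\mathcal{C}$, and let $S$ be the vertex
set of a component of the subgraph of $H$ induced by the support of $x$. For each row of the
matrix, the columns in which both this row and $x$ have a one form a clique of $H$ of even size.
This clique is either contained in $S$ or disjoint from $S$. It follows that the indicator
vector of $S$ belongs to $\mathcal{C}$, and so $|S|\geq\delta m$. Two different components would
therefore be joined by an edge of $H_2$, which is impossible.
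\end{proof}

\section{Planar graphs}\label{sec:planar}

The graph $H'$ above lets the two halves of an anagram cross each other anywhere, which cannot
be done in the plane. We will instead find two connected sets whose profiles are only
approximately equal. The gadgets will let us correct the error by leaving out some vertices.

Fix $k\geq4$ and take the grid with $2k$ rows and $k$ columns. We call its vertices
\emph{cells}. Replace every cell $v$ by a wheel $W_v$, consisting of a cycle of length $24$ (the
\emph{rim}) and a \emph{hub} adjacent to all rim vertices. Divide the rim into four
\emph{sides} of six consecutive vertices each, facing up, right, down, and left. For every two
adjacent cells, join the two facing sides by a noncrossing perfect matching. The resulting graph
$G_k$ is planar, has $50k^2$ vertices, and has maximum degree $24$. For a set $A$ of cells, we
write $w_c(A)$ for the number of vertices of color $c$ in the wheels of $A$.

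\begin{lemma}\label{lem:split}
Suppose that $G_k$ is colored with $K$ colors, where
\begin{equation}\label{eq:K}
K\leq\frac{k-3}{600\,(1+\ln(100k^2))}.
\end{equation}
Then there are disjoint sets $A$ and $B$ of cells, each connected in the grid and with a grid
edge between them, such that for every color $c$,
\begin{equation}\label{eq:balance}
|w_c(A)-w_c(B)|\leq\tfrac1{50}\big(w_c(A)+w_c(B)\big).
\end{equation}
\end{lemma}

We first deduce Theorem~\ref{thm:planar}. Take a coloring that satisfies~\eqref{eq:K}, and let
$A$ and $B$ be as in the lemma. Put $z_c=\max\{0,w_c(A)-w_c(B)\}$. By~\eqref{eq:balance} we have
$z_c\leq w_c(A)/25$. A wheel has $25$ vertices, so for any set $\Gamma$ of colors the number of
wheels of $A$ that contain a color from $\Gamma$ is at least
\[
\frac1{25}\sum_{c\in\Gamma}w_c(A)\geq\sum_{c\in\Gamma}z_c .
\]
By Hall's theorem we can choose, for all colors $c$ at once, $z_c$ vertices of color $c$ in the
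wheels of $A$, with at most one chosen vertex in each wheel. Do the same with $A$ and $B$
exchanged, and delete all chosen vertices. For every $c$, both $A$ and $B$ now contain exactly
$\min\{w_c(A),w_c(B)\}$ vertices of color $c$.

What is left of each wheel $W_v$ has a Hamiltonian cycle $C_v$ that uses all but at most two of
the $24$ rim edges. If the hub was deleted, take the rim. If a rim vertex was deleted, put the
hub in its place. If nothing was deleted, insert the hub between two consecutive rim vertices.

Let $u,v\in A\cup B$ be adjacent cells. Each of their facing sides spans five rim edges, and the
matching groups these edges into five pairs of opposite edges of $4$-cycles. At most four pairs
contain an edge missing from $C_u$ or $C_v$. So some pair has one edge in $C_u$ and the other in
$C_v$. Different neighbors of a cell use different sides, so Lemma~\ref{lem:splice} applies to a
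spanning tree of $A$ and to a spanning tree of $B$. We obtain two disjoint cycles with the same
profile. They are joined by an edge, since at most two of the six matching edges between two
adjacent wheels were lost. By Lemma~\ref{lem:twins} the coloring is not anagram-free.

Thus $\phi(G_k)$ exceeds the right-hand side of~\eqref{eq:K}. Taking
$k=\lfloor\sqrt{n/50}\rfloor$ and adding isolated vertices gives Theorem~\ref{thm:planar} for
large $n$. Small values of $n$ are covered by decreasing $c$.

To prove Lemma~\ref{lem:split} we use the vector form of the Beck--Fiala theorem.

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:BF}
If $v_1,\dots,v_s\in\mathbb{R}^d$ satisfy $\|v_i\|_1\leq1$ for all $i$, then there are signs
$\epsilon_i\in\{-1,1\}$ with $\|\sum_i\epsilon_iv_i\|_\infty\leq2$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\eta=1/600$. For $1\leq i\leq k$, \emph{band} $i$ is the union of rows $2i-1$ and $2i$.
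Consider nonempty sets $I,J\subseteq\{1,\dots,k\}$. Their \emph{frame} is the rectangle formed
by the bands from $\min I$ to $\max I$ and the columns from $\min J$ to $\max J$. A \emph{line}
is the intersection of the frame with a band $i\in I$ or with a column $j\in J$. Put
\[
n_c=\sum_{L\text{ a line}}w_c(L).
\]
If $R$ is the union of all lines, then $w_c(R)\leq n_c\leq2w_c(R)$. For $S\subseteq R$, let
$\bar w(S)$ be the vector with entries $w_c(S)/n_c$, where $c$ ranges over the colors with
$n_c>0$. Call a line $L$ \emph{heavy} if $\|\bar w(L)\|_1>\eta$.

We claim that $I$ and $J$ can be chosen, each of size at least $3$, so that no line is heavy.
Start with $I=J=\{1,\dots,k\}$. As long as there is a heavy line, remove its index from $I$ or
$J$ and recompute the lines and the numbers $n_c$. We track the potential
\[
\Phi=\sum_c\Big(1+\frac12+\dots+\frac1{n_c}\Big),
\]
in which a color with $n_c=0$ contributes $0$. Initially $n_c\leq100k^2$, so~\eqref{eq:K} gives
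$\Phi\leq\eta(k-3)$. When a heavy line $L$ is removed, the other lines can only shrink. Hence
$n_c$ drops by at least $w_c(L)$, and $\Phi$ drops by at least $\|\bar w(L)\|_1>\eta$. Since
$\Phi\geq0$, there are fewer than $k-3$ removals. This proves the claim.

Write $I=\{i_1<\dots<i_p\}$ and $J=\{j_1<\dots<j_q\}$. We partition $R$ into the following sets.
\begin{itemize}
\item $L^-$ and $L^+$ are the lines in columns $j_1$ and $j_q$.
\item For $1\leq s\leq p$, the sets $U_s$ and $D_s$ are the upper and the lower row of band
$i_s$, restricted to the columns strictly between $j_1$ and $j_q$.
\item For $1<t<q$, the set $V_t$ is the line in column $j_t$ without the cells in the bands
$i_1,\dots,i_p$.
\end{itemize}
Each $U_s$ and each $D_s$ is a path adjacent to both $L^-$ and $L^+$. The set $V_t$ may be
empty, and each of its components is a vertical path adjacent to both $D_s$ and $U_{s+1}$ for
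some $s$.

Put $L^-\cup U_1$ into $A$, and put $L^+\cup D_p$ into $B$. For each $s<p$, put one of $D_s$ and
$U_{s+1}$ into $A$ and the other into $B$. Put each $V_t$ entirely into $A$ or entirely into $B$.
Whatever choices are made, the rows in $A$ are attached to $L^-$ and the rows in $B$ are attached
to $L^+$. Moreover, every component of every $V_t$ is adjacent to a row in $A$ and to a row in
$B$. So $A$ and $B$ are connected. They are adjacent because $U_1$ is adjacent to $L^+$.

It only remains to make the choices. We have
\[
\bar w(A)-\bar w(B)=\big(\bar w(L^-\cup U_1)-\bar w(L^+\cup D_p)\big)
+\sum_{s<p}\pm\big(\bar w(D_s)-\bar w(U_{s+1})\big)+\sum_{1<t<q}\pm\,\bar w(V_t),
\]
where all signs can be chosen freely. Every set of the partition is contained in a line, and no
line is heavy. Hence the entries of the first term have absolute value at most $2\eta$, and
every vector with a free sign has $\ell_1$-norm at most $2\eta$. By Theorem~\ref{thm:BF}, some
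choice of signs gives $\|\bar w(A)-\bar w(B)\|_\infty\leq6\eta$. Since $A\cup B=R$, every color
$c$ then satisfies
\[
|w_c(A)-w_c(B)|\leq6\eta n_c\leq12\eta\big(w_c(A)+w_c(B)\big),
\]
which is~\eqref{eq:balance}.
\end{proof}

\section{Trees}\label{sec:trees}

We use two elementary properties of an anagram. Every color occurs in it an even number of
times. Also, for any set of colors, the subsequence formed by these colors is empty or is again
an anagram. We also need Ker\"anen's theorem.

\begin{theorem}[Ker\"anen~\cite{Keranen}]\label{thm:keranen}
Every path has an anagram-free coloring with at most four colors.
\end{theorem}

Theorem~\ref{thm:trees} is a consequence of the following explicit bound.

\begin{lemma}\label{lem:tree}
Let $b\geq1$ be an integer and let $T$ be a tree on $n$ vertices with $\log_2n<b^22^b$. Then
$\phi(T)\leq29\,b\,2^b$.
\end{lemma}

Indeed, for $n\geq4$ let $b$ be the least integer with $b^22^b>\log_2n$. Then $b\geq2$, and
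minimality gives $b^22^b\leq8\log_2n$. From $8^b\geq b^22^b$ we get
$b>\frac13\log_2\log_2n$. Hence $b2^b\leq24\log_2n/\log_2\log_2n$, as required.

The rest of this section proves Lemma~\ref{lem:tree}. Root $T$ arbitrarily, and let $|v|$ be the
number of vertices in the subtree rooted at $v$. The \emph{root path} of $v$ is the path from
the root to $v$.

The \emph{block} of a vertex $z$ consists of the vertices $v$ in the subtree of $z$ with
$|v|>2^{-b}|z|$. The \emph{level} of such a vertex is the integer $\ell\in\{1,\dots,b\}$ with
$2^{-\ell}|z|<|v|\leq2^{1-\ell}|z|$. Levels do not decrease as we go down, and a vertex has at
most one child of its own level. Thus the vertices of each level induce a disjoint union of
downward paths, which we call \emph{spines}. The top vertices of different spines of level
$\ell$ have disjoint subtrees, so there are fewer than $2^\ell$ such spines. A block therefore
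has fewer than $2^{b+1}$ spines. Put $q=2^{b+2}+1$, and in each block give the spines distinct
\emph{labels} from $\mathbb{Z}_q$.

We assign roles to the vertices from the top down. The root starts round $1$ of phase $1$.
Suppose that $z$ starts round $t$ of phase $i$, where $1\leq t\leq b$.
\begin{itemize}
\item The vertices in the block of $z$ are \emph{ordinary}. Every child of a vertex of this
block that lies outside the block is a \emph{first marker}, and its children are \emph{second
markers}. All these vertices belong to round $t$ of phase $i$.
\item If $t<b$, then every child of such a second marker starts round $t+1$ of phase $i$.
\item If $t=b$, then for $1\leq j\leq8b$ the descendants at distance $j$ from such a second
marker are the \emph{$j$-th checks} of phase $i$. The descendants at distance $8b+1$ start round
$1$ of phase $i+1$.
\end{itemize}
Each round divides the size of the current subtree by at least $2^b$. Since $n<2^{b^22^b}$, a
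root path meets at most $b2^b$ rounds. So there are at most $2^b$ phases.

Ordinary vertices, markers, and checks receive colors from three disjoint sets, as follows.

\emph{Ordinary vertices.} Each phase has its own $8b$ colors, grouped into palettes
$\pi_1,\dots,\pi_{2b}$ of four colors each. Every block assigns $b$ distinct palettes of its
phase to its $b$ levels. Each spine is colored by Theorem~\ref{thm:keranen} with the palette of
its level. A block of round $1$ uses $\pi_1,\dots,\pi_b$. For $t<b$, consider a block of round
$t+1$ whose root path leaves the preceding block from a spine with palette $\pi$. It uses the
same palettes as the preceding block, except that $\pi$ is replaced by $\pi_{b+t}$. This gives
the following property.
\begin{enumerate}
\item[(a)] If a marker is a child of a vertex of a spine with palette $\pi$, then no color of
$\pi$ occurs below this marker.
\end{enumerate}

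\emph{Markers.} The markers of round $t$, in all phases, receive colors $(t,g)$ with
$g\in\mathbb{Z}_q$. Let $v$ be a first marker of round $t$, and let $\lambda$ be the label of
the spine that contains its parent. Let $X$ be the set of those $g$ for which $(t,g)$ occurs
above $v$. Each earlier phase contributes two elements, so $|X|<2^{b+1}$. As $q$ is odd,
$\mathbb{Z}_q$ contains $(q-1)/2=2^{b+1}$ disjoint two-element sets with any prescribed sum.
Hence there are distinct $g_1,g_2\notin X$ with $g_1+g_2+\sum_{g\in X}g=\lambda$. Color $v$ with
$(t,g_1)$, and color all its children with $(t,g_2)$. This gives the following property.
\begin{enumerate}
\item[(b)] Let $u$ be a second marker of round $t$. The sum of all $g$ such that $(t,g)$ occurs
on the root path of $u$ equals the label of the spine that contains the grandparent of $u$.
\end{enumerate}

\emph{Checks.} Number the ordinary colors of phase $i$ from $1$ to $8b$. A $j$-th check $v$ of
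phase $i$ receives the color $(i,j,\epsilon)$, where $\epsilon\in\{0,1\}$ is the parity of the
number of times that the $j$-th of these colors occurs on the root path of $v$.

The total number of colors is at most $8b2^b+bq+16b2^b\leq29\,b\,2^b$. Call markers and checks,
and also their colors, \emph{special}. By construction, a special color occurs at most once on
any root path.

Suppose for a contradiction that the colors along a path $Q$ form an anagram. Let $r$ be the
vertex of $Q$ closest to the root. Then $Q-r$ consists of two downward paths, possibly empty,
which we call the \emph{arms}. If $r$ were special, its color would occur exactly once on $Q$.
So $r$ lies in a block $\beta$, say of round $t$ of phase $i$. A special color occurs at most
once on each arm and an even number of times on $Q$. Therefore the two arms have the same set of
special colors, and hence the same number of special vertices. We distinguish three cases.

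\emph{Case 1: each arm has at most one special vertex.} Then all ordinary vertices of $Q$ lie in
$\beta$. Let $\sigma$ be the spine that contains $r$, and let $\pi$ be its palette. A descendant
of $r$ in $\beta$ with a color from $\pi$ has the same level as $r$, so it lies on $\sigma$. Thus
the vertices of $Q$ with colors from $\pi$ form a nonempty subpath of $\sigma$. Their colors must
form an anagram, contrary to the way $\sigma$ was colored.

\emph{Case 2: some arm contains an $8b$-th check of phase $i$.} Let the color of $r$ be the
$j$-th ordinary color of phase $i$. That arm contains a $j$-th check of phase $i$, and so the
other arm contains a check of the same color. On each arm, all ordinary vertices of phase $i$
lie above this check. The root paths of the two checks coincide down to $r$, so the color of $r$
occurs with the same parity on the two arms. Counting $r$ itself, it occurs an odd number of
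times on $Q$, a contradiction.

\emph{Case 3: each arm has at least two special vertices, and neither contains an $8b$-th check
of phase $i$.} Then $Q$ does not reach phase $i+1$. The first two special vertices of each arm
are markers of round $t$, and the arm has no further markers of round $t$. Hence the root paths
of these two second markers carry the same set of colors of the form $(t,g)$. By~(b), the two
arms leave $\beta$ from the same spine $\sigma$. So the part of $Q$ in $\beta$ is a nonempty
subpath of $\sigma$. By~(a), the palette of $\sigma$ occurs nowhere else on $Q$. As in Case~1,
this contradicts the way $\sigma$ was colored.

The coloring is therefore anagram-free, which proves Lemma~\ref{lem:tree} and
Theorem~\ref{thm:trees}.

\end{document}
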